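\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\oq}{{\rm oq}}
\newcommand{\q}{{\rm q}}
\newcommand{\rH}{{\rm H}}
\newcommand{\CQM}{{\rm CQM}}
\newcommand{\conv}{{\rm conv}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Optimal constants for the order-unit distance]{Optimal constants for the order-unit quantum Gromov-Hausdorff distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all four best constants in Li's comparison of the order-unit
distances $\dist_{\oq}$ and $\dist^R_{\oq}$ with Rieffel's distance
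$\dist_{\q}$. The upper constants $5$ and $5/2$ both drop to $2$ and no further,
while the lower constants $1/3$ and $1/2$ are optimal. We also show that the
order-unit term cannot be removed from the definition of $\dist_{\oq}$, answering a
question of Li, and that it can be removed from $\dist^R_{\oq}$ when the radii stay
below a number smaller than $R$.
\end{abstract}

\maketitle

\section{Introduction}

Connes \cite{Connes} observed that a Dirac operator gives rise to a metric on the state
space of an algebra. From this observation Rieffel developed the theory of compact
quantum metric spaces \cite{Rieffel98,Rieffel04}, which are order-unit spaces
carrying a suitable seminorm, and he made the set $\CQM$ of their isometry classes into a
metric space. His quantum Gromov-Hausdorff distance $\dist_{\q}$ compares state spaces.

In \cite{Li} Li compared the order-unit spaces themselves. His distance $\dist_{\oq}$ is
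obtained by placing two such spaces in one normed space, and measuring both the gap between
certain balls of Lipschitz elements and the gap between the rescaled order-units. A variant
$\dist^R_{\oq}$ is adapted to the set $\CQM^R$ of spaces of radius at most $R$. The main
comparison theorem \cite[Theorem 1.1]{Li} states that
\begin{equation}\label{Li:eq}
\tfrac13\dist_{\oq}\le \dist_{\q}\le 5\,\dist_{\oq},\qquad
\tfrac12\dist^R_{\oq}\le \dist_{\q}\le \tfrac52\,\dist^R_{\oq}
\end{equation}
on $\CQM$ and $\CQM^R$ respectively. It turns convergence criteria for balls into
convergence results for $\dist_{\q}$. It is used in this way for ergodic actions and
$\theta$-deformations in \cite{Li}, and for crossed products by Kaad and Kyed \cite{KK1}. By
contrast, $\dist_{\q}$ is not Lipschitz equivalent to the ordinary Gromov-Hausdorff distance of the
state spaces \cite{KK2}.

Li left open whether the constants in (\ref{Li:eq}) are optimal (see the lines preceding
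\cite[Remark 4.12]{Li}), and we know of no later improvement of them. Our main result settles
the problem.

\begin{theorem}\label{main:thm}
On $\CQM$ one has
\[
\tfrac13\dist_{\oq}\le \dist_{\q}\le 2\,\dist_{\oq},
\]
and on $\CQM^R$, for every $R>0$, one has
\[
\tfrac12\dist^R_{\oq}\le \dist_{\q}\le 2\,\dist^R_{\oq}.
\]
Each of the four constants is best possible. This remains so if one considers only Lip-norms
on the self-adjoint parts of finite-dimensional commutative $C^*$-algebras.
\end{theorem}

The two left-hand inequalities are Li's. What is new is the pair of right-hand
inequalities and the optimality of all four. Most of the work goes into optimality, which
requires lower bounds valid for every possible embedding.

Li also asked whether the order-units need to enter the definition at all
\cite[Remark 4.12, Question 4.13]{Li}. Write $\dist'_{\oq}$ and $\dist^{\prime R}_{\oq}$ for
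the quantities obtained by measuring only the gap between the balls. The answer depends on
whether the balls are cut off at the radius or beyond it.

\begin{theorem}\label{unit:thm}
(i) There are two non-isometric compact quantum metric spaces $A,B$ of radius $1$, both with
underlying order-unit space $\R^6$, such that
$\dist'_{\oq}(A,B)=\dist^{\prime 1}_{\oq}(A,B)=0$.

(ii) If $0<r<R$, then on $\CQM^r$ one has
\[
\tfrac12\dist^{\prime R}_{\oq}\le\dist_{\q}\le
\max\Big(2,\frac{5r}{2(R-r)}\Big)\dist^{\prime R}_{\oq}.
\]
The order of growth $r/(R-r)$ as $R\downarrow r$ cannot be improved.
\end{theorem}

Section~\ref{prelim:sec} collects the definitions and the results that we quote. The new
inequalities of Theorem~\ref{main:thm} are proved in Section~\ref{upper:sec}. The examples for
the lower and the upper constants occupy Sections~\ref{lowersharp:sec} and
\ref{uppersharp:sec}, and Theorem~\ref{unit:thm} is proved in Section~\ref{unit:sec}.

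\section{Preliminaries}\label{prelim:sec}

In this section we fix notation, following \cite{Rieffel04,Li}.

Let $(A,e_A)$ be an order-unit space with state space $S(A)$. We regard $a\in A$ as a function
on $S(A)$, and write $\max a$ and $\min a$ for its extreme values. Thus
$\|a\|=\max(\max a,-\min a)$, and the distance from $a$ to $\R e_A$ is
\[
\|a\|^{\sim}=\tfrac12(\max a-\min a).
\]
Let $L_A$ be a seminorm on $A$ with kernel $\R e_A$, and put
\[
\cE(A)=\{a\in A:L_A(a)\le1\},\qquad \cD_r(A)=\{a\in\cE(A):\|a\|\le r\}.
\]
One calls $L_A$ a \emph{Lip-norm}, and $(A,L_A)$ a \emph{compact quantum metric space}, if the
metric $\sup_{a\in\cE(A)}|\mu(a)-\nu(a)|$ on $S(A)$ gives the weak-$*$ topology. In finite
dimensions this is automatic. The \emph{radius} is half the diameter of $S(A)$, that is,
$r_A=\sup_{a\in\cE(A)}\|a\|^\sim$. Subtracting from $a$ the midpoint of its range shows that
\begin{equation}\label{center:eq}
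\cE(A)=\cD_r(A)+\R e_A\qquad\text{for } r\ge r_A.
\end{equation}

The phrase ``$V$ contains $A$ and $B$'' will mean that $V$ is a real normed space and that linear
isometric embeddings of $A$ and $B$ into $V$ have been fixed. The two embeddings may differ even
when $A$ and $B$ have the same underlying space. The Hausdorff distance in $V$ is denoted by
$\dist^V_{\rH}$. For $r\ge r_A$ and $s\ge r_B$ put
\[
\dist^{r,s}_{\oq}(A,B)=\inf_V\ \max\big(\dist^V_{\rH}(\cD_r(A),\cD_s(B)),\ \|re_A-se_B\|\big),
\]
where $V$ ranges over the spaces containing $A$ and $B$. Li's distances
\cite[Definition 4.2]{Li} are
\[
\dist_{\oq}(A,B)=\dist^{r_A,r_B}_{\oq}(A,B),\qquad \dist^R_{\oq}(A,B)=\dist^{R,R}_{\oq}(A,B).
\]
Deleting the term $\|re_A-se_B\|$ gives $\dist'_{\oq}$ and $\dist^{\prime R}_{\oq}$.

We use Rieffel's distance only through Li's formula \cite[Proposition 4.7]{Li}:
\begin{equation}\label{q:eq}
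\dist_{\q}(A,B)=\inf\{\dist^V_{\rH}(\cE(A),\cE(B)): V\text{ contains $A$ and $B$, and }e_A=e_B\}.
\end{equation}
In such a space $V$ we have
\begin{equation}\label{max:eq}
|\max a-\max b|\le\|a-b\|\qquad(a\in A,\ b\in B),
\end{equation}
because $\max a+t=\|a+te_A\|$ for large $t$. The same holds for minima, and it follows that
$|r_A-r_B|\le\dist_{\q}(A,B)$.

We also quote the left-hand inequalities in (\ref{Li:eq}) \cite[Proposition 4.8]{Li}, the
triangle inequalities for $\dist_{\oq}$ and $\dist^R_{\oq}$ \cite[Lemma 4.6]{Li}, and the fact
that $\dist_{\q}$ vanishes only on isometric pairs \cite[Theorem 7.8]{Rieffel04}. For
finite-dimensional spaces, an isometry is a unital order isomorphism preserving the Lip-norms.

Finally, dividing both Lip-norms by $t>0$ and replacing $R$ by $tR$ multiplies the radii and
all of these distances by $t$. So the best constants on $\CQM^R$ do not depend on $R$.

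\section{An upper bound for Rieffel's distance}\label{upper:sec}

In this section we prove the right-hand inequalities of Theorem~\ref{main:thm}.

The first step reduces the estimation of $\dist_{\q}$ to a comparison of maxima. It is a unital
version of the description of the Kadets distance given by Kalton and Ostrovskii
\cite[Theorem 2.3]{KO}. The seminorm in the proof is modelled on theirs and on the one in
\cite[Lemma 7.2]{Li}.

\begin{lemma}\label{corr:lemma}
Let $Y\subseteq\cE(A)\times\cE(B)$ be convex with $Y=-Y$, and suppose that $Y+\R(e_A,e_B)$
projects onto both $\cE(A)$ and $\cE(B)$. If $|\max a-\max b|\le\delta$ for all $(a,b)\in Y$,
then $\dist_{\q}(A,B)\le\delta$.
\end{lemma}

\begin{proof}
We may replace $Y$ by $Y+\R(e_A,e_B)$. Since $Y=-Y$, minima also differ by at most $\delta$, and
hence $\big|\|x\|-\|y\|\big|\le\delta$ for $(x,y)\in Y$. On $A\oplus B$ put
\[
N(a,b)=\inf\{\|a-\lambda x\|+\|b+\lambda y\|+\lambda\delta:\lambda\ge0,\ (x,y)\in Y\}.
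\]
This is a seminorm because $Y$ is convex and symmetric. From
\[
\|a-\lambda x\|+\lambda\|y\|+\lambda\delta\ge\|a-\lambda x\|+\lambda\|x\|\ge\|a\|
\]
we get $N(a,0)=\|a\|$, and likewise $N(0,b)=\|b\|$. Moreover $N(x,-y)\le\delta$ for
$(x,y)\in Y$. Applied to large multiples of $(e_A,e_B)$, this gives $N(e_A,-e_B)=0$. So the
quotient of $A\oplus B$ by the null space of $N$ is allowed in (\ref{q:eq}), and in it
$\cE(A)$ and $\cE(B)$ are at Hausdorff distance at most $\delta$.
\end{proof}

Taking for $Y$ the pairs in $\cE(A)\times\cE(B)$ with $\|a\|+\|b\|\le\max(r_A,r_B)$, we obtain
\begin{equation}\label{trivial:eq}
\dist_{\q}(A,B)\le\max(r_A,r_B).
\end{equation}

\begin{proposition}\label{upper:prop}
For all $r\ge r_A$ and $s\ge r_B$ we have $\dist_{\q}(A,B)\le2\,\dist^{r,s}_{\oq}(A,B)$.
\end{proposition}

\begin{proof}
We may assume that $r\le s$, and by (\ref{trivial:eq}) that $s>0$. Let $V$ contain $A$ and $B$,
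and let $d$ exceed both $\dist^V_{\rH}(\cD_r(A),\cD_s(B))$ and $\|re_A-se_B\|$. Then
$\kappa:=s-r$ satisfies $0\le\kappa\le d$. The set
\[
X=\{(a,b)\in\cD_r(A)\times\cD_s(B):\|a-b\|\le d\}
\]
is convex and symmetric, and it projects onto both factors. For $(a,b)\in X$ and $\lambda\ge0$,
\begin{equation}\label{lambda:eq}
\big|\,\|a+\lambda re_A\|-\|b+\lambda se_B\|\,\big|\le(1+\lambda)d.
\end{equation}

Fix a state $\nu$ of $B$ and put $\varphi=\nu/s$, so that $|\varphi|\le1$ on $\cD_s(B)$. We
compensate for the difference between $r$ and $s$ by the linear substitution
\[
\hat b=b-\kappa\varphi(b)e_B.
\]
Let $(a,b)\in X$. The elements $a+re_A$ and $b+se_B$ are positive, so (\ref{lambda:eq}) with
$\lambda=1$ gives $\max b-\max a\le2d-\kappa$. Hence $\max\hat b-\max a\le2d$.

For the opposite inequality take $\lambda=(1-\varphi(b))/2\in[0,1]$. Then
\[
\max b+\min b+2\lambda s\ge\nu(b)-s+2\lambda s=0,
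\]
which means that $\|b+\lambda se_B\|=\max b+\lambda s$. As
$\max a+\lambda r\le\|a+\lambda re_A\|$, inequality (\ref{lambda:eq}) yields
$\max a-\max b\le d+\lambda(d+\kappa)$. Therefore
\[
\max a-\max\hat b\le d+\lambda(d+\kappa)+\kappa(1-2\lambda)=d+\kappa+\lambda(d-\kappa)\le2d.
\]
By (\ref{center:eq}), Lemma~\ref{corr:lemma} applies to $Y=\{(a,\hat b):(a,b)\in X\}$, and gives
$\dist_{\q}(A,B)\le2d$.
\end{proof}

\section{Optimality of the lower constants}\label{lowersharp:sec}

In this section we show that the constants $1/3$ and $1/2$ cannot be increased. One family of
four-dimensional spaces serves for both. Here and in the next section, the constants implied
by $O(\cdot)$ are absolute.

\begin{example}\label{lower:eg}
Let $F=\R^4$, with standard basis $v_0,\dots,v_3$. Declare $x\ge0$ when
$x_0\ge|x_1|+|x_2|+|x_3|$, and take $v_0$ as order-unit. The order-unit norm is the
$\ell^1$-norm, and $\|x\|^\sim=|x_1|+|x_2|+|x_3|$. Let $\gamma>0$ be small, put
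$\delta=\gamma^2$, and let $A$ and $B$ be $F$ with the Lip-norms
\[
L_A(x)=\frac{|x_1|}{2}+|x_2|+\frac{|x_3|}{\gamma},\qquad
L_B(x)=\frac{|x_1|}{2-\delta}+|x_2|+\frac{|x_3-\delta x_2|}{\gamma}.
\]
Thus
\begin{align*}
\cE(A)&=\R v_0+\conv\{\pm2v_1,\ \pm v_2,\ \pm\gamma v_3\},\\
\cE(B)&=\R v_0+\conv\{\pm(2-\delta)v_1,\ \pm(v_2+\delta v_3),\ \pm\gamma v_3\}.
\end{align*}
We have $r_A=2$ and $r_B=2-\delta$, so $\dist_{\q}(A,B)\ge\delta$. Taking $V=F$ in (\ref{q:eq})
shows that $\dist_{\q}(A,B)=\delta$.
\end{example}

\begin{proposition}\label{lower:prop}
In Example~\ref{lower:eg}, for $r\ge2$ and $s\in\{r,r-\delta\}$ we have
\[
\dist^{r,s}_{\oq}(A,B)\ge2\delta+(r-s)-O(\gamma\delta).
\]
In particular, $\dist_{\oq}(A,B)\ge(3-O(\gamma))\delta$, and
$\dist^R_{\oq}(A,B)\ge(2-O(\gamma))\delta$ for every $R\ge2$.
\end{proposition}

\begin{proof}
Let $V$ contain $A$ and $B$, and let $d$ exceed both $\dist^V_{\rH}(\cD_r(A),\cD_s(B))$ and
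$\|re_A-se_B\|$. We must bound $d$ from below, so we may assume that $d\le3\delta$. Call
$x\in\cD_r(A)$ and $x'\in\cD_s(B)$ \emph{partners} if they are within $d$ of each other in $V$.

The overlap of two vectors of $F$ can be computed from norms:
\[
\omega(x,y):=\sum_{k=0}^3\min(|x_k|,|y_k|)=\|x\|+\|y\|-\tfrac12\big(\|x+y\|+\|x-y\|\big).
\]
Consequently, for two pairs of partners,
\begin{equation}\label{overlap:eq}
|\omega(x,y)-\omega(x',y')|\le4d.
\end{equation}
Choose partners $f',a',c'$ for the three disjointly supported elements
\[
f=2v_1,\qquad a=(r-1)v_0+v_2,\qquad c=\gamma v_3
\]
of $\cD_r(A)$. Since $rv_0$ and $sv_0$ are partners, (\ref{overlap:eq}) gives
\[
|f'_0|\le4d,\qquad|c'_0|\le4d,\qquad|a'_0|\le r-1+4d.
\]
Every $x\in\cE(B)$ satisfies $|x_2|\le1$ and $|x_3|\le\gamma+\delta$. As $\|f'\|\ge2-d$, we get
$|f'_1|\ge1/2$. Comparing $a$ and $c$ with $f$ in (\ref{overlap:eq}), we deduce that
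$|a'_1|,|c'_1|\le4d$.

Now $\|a'\|\ge r-d$ forces $|a'_2|+|a'_3|\ge1-9d$, while $L_B(a')\le1$ gives
\begin{equation}\label{a3:eq}
|a'_3-\delta a'_2|\le\gamma(1-|a'_2|).
\end{equation}
Hence $0\le1-|a'_2|\le9d+\delta+\gamma(1-|a'_2|)$, and so $1-|a'_2|=O(\delta)$. Returning to
(\ref{a3:eq}), we find that
\[
|a'_3|=\delta+O(\gamma\delta).
\]
Comparing $c$ with $a$ in (\ref{overlap:eq}) gives $|c'_2|\le4d$. Since $\|c'\|=\gamma+O(\delta)$,
it follows that $|c'_3|=\gamma+O(\delta)$.

Put $\lambda=-a'_3/c'_3$. Then $\lambda=O(\gamma)$ and $|\lambda|\gamma=\delta+O(\gamma\delta)$.
Adding $\lambda c$ to $a$ increases the norm, whereas adding $\lambda c'$ to $a'$ cancels the last
coordinate:
\begin{align*}
\|a+\lambda c\|&=r+|\lambda|\gamma=r+\delta+O(\gamma\delta),\\
\|a'+\lambda c'\|&\le s-|a'_3|+12|\lambda|d=s-\delta+O(\gamma\delta).
\end{align*}
These two norms differ by at most $(1+|\lambda|)d=d+O(\gamma\delta)$, which proves the
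proposition.
\end{proof}

\section{Optimality of the upper constants}\label{uppersharp:sec}

In this section we show that the constant $2$ cannot be decreased, and finish the proof of
Theorem~\ref{main:thm}.

The idea is as follows. If the order-units are allowed to differ by $d$, then at a point where a
function is close to $-1$ an error of $2d$ can be disguised as an error of $d$. Such a point is
far from the maximum of any function with range $[-1,1]$. It can, however, be the maximum point of an
average of many such functions with disjoint peaks. We use two such points, with errors of
opposite signs, so that adding constants cannot remove the error.

\begin{example}\label{upper:eg}
Let $n$ be a large integer, and put
\[
\eta=2/n,\qquad\gamma=\eta^2,\qquad d=\eta^3.
\]
Write the elements of $F=\R\times\R^n\times\R$ as $x=(t,\xi,u)$. Let $v_1,\dots,v_n$ be the
standard basis of $\R^n$, and put $\sigma(\xi)=\sum_i\xi_i$. Let $P$ be the set of the
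functionals
\[
p_0(x)=t,\qquad p_i(x)=t+\xi_i\quad(1\le i\le n),\qquad p_\pm(x)=t+\eta\sigma(\xi)\pm u.
\]
They identify $F$ with an order-unit subspace of $\R^{n+3}$, with order-unit $e=(1,0,0)$ and
$\max x=\max_{p\in P}p(x)$. For $\tau\in\{0,d\}$ the conditions
\begin{equation}\label{ball:eq}
\|\xi\|_1\le2,\qquad|u|\le\gamma,\qquad|u+\tau\xi_i|\le4\gamma(2-|\xi_i|)\quad(1\le i\le n)
\end{equation}
define a closed symmetric convex neighborhood of $0$, which is invariant under $\R e$ and bounded
modulo $\R e$. It is therefore the unit ball of a Lip-norm on $F$. Let $A$ be the resulting space for
$\tau=0$, and $B$ the one for $\tau=d$.
\end{example}

Suppose that $x=(t,\xi,u)$ satisfies the first two conditions in (\ref{ball:eq}). Call an index $i$
\emph{dominant} if $|\xi_i|>3/2$. There is at most one such index, and the following hold.
\begin{enumerate}
\item[(a)] The third condition in (\ref{ball:eq}) is automatic for each non-dominant $i$, because
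$\gamma+2d\le2\gamma$.
\item[(b)] We have $|p_\pm(x)-t|\le3\eta$.
\item[(c)] If $i$ is dominant, then $\sigma(\xi)$ has the sign of $\xi_i$ and $|\sigma(\xi)|\ge1$.
So $p_\pm(x)$ lie between $p_0(x)$ and $p_i(x)$, and $\|x\|$ does not change as $u$ varies in
$[-\gamma,\gamma]$.
\end{enumerate}
The numbers $p_0(x),\dots,p_n(x)$ differ by at most $2$. Using (c) if there is a dominant index,
and (b) otherwise, we get $\|x\|^\sim\le1$. Equality holds for $(0,2v_1,-2\tau)$, which satisfies
(\ref{ball:eq}). Thus $r_A=r_B=1$, and $\dist_{\oq}(A,B)=\dist^1_{\oq}(A,B)$.

\begin{lemma}\label{oq small:lemma}
In Example~\ref{upper:eg} we have $\dist_{\oq}(A,B)\le(1+3\eta)d$.
\end{lemma}

\begin{proof}
We claim that each element of $\cD_1(A)$, and each element of $\cD_1(B)$, belongs to a pair of
the form
\begin{equation}\label{pair:eq}
a=(t,\xi,u)\in\cD_1(A),\qquad b=(t,\xi,u-N)\in\cD_1(B),\qquad N=\theta d\xi_i,
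\end{equation}
with $0\le\theta\le1$ and $1\le i\le n$. If $\xi$ has no dominant index, take $\theta=0$ and use
(a). Suppose that $i$ is dominant, and put
\[
I=[-\gamma,\gamma],\qquad J=\{w\in\R:|w|\le4\gamma(2-|\xi_i|)\}.
\]
By (a) and (c), the permitted last coordinates form the set $I\cap J$ for $A$, and the set
$I\cap(J-d\xi_i)$ for $B$. Given $u\in I\cap J$, let $w$ be the point of $I$ nearest to
$u-d\xi_i$. Both $u$ and $-d\xi_i$ belong to $I$. So $w$ lies between $u-d\xi_i$ and $u$, and
also between $u-d\xi_i$ and $-d\xi_i$. Hence $w=u-\theta d\xi_i$ for some $\theta\in[0,1]$, and
$w\in J-d\xi_i$. Conversely, given $w\in I\cap(J-d\xi_i)$, the point $u$ of $I$ nearest to
$w+d\xi_i$ works in the same way, since $w,0\in I$. This proves the claim.

Put $\varepsilon=d/(2\eta)$, and define $h_A,h_B:F\to\ell^\infty_{n+5}$ by
\begin{align*}
h_A&=\big(p_0,\dots,p_n,\ p_+,\ (1-d)p_-,\ (1-\varepsilon)p_++\varepsilon p_0,\ p_-\big),\\
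h_B&=\big(p_0,\dots,p_n,\ (1-d)p_+,\ p_-,\ p_+,\ (1-\varepsilon)p_-+\varepsilon p_0\big).
\end{align*}
Each list contains all of $P$ and consists of functionals of norm at most $1$. So both maps are
isometric, and clearly $\|h_A(e)-h_B(e)\|=d$. For a pair (\ref{pair:eq}), the first $n+1$
coordinates of $h_A(a)-h_B(b)$ vanish, and the last four are
\[
N+dp_+(b),\qquad-N-dp_-(a),\qquad N-\tfrac d2\sigma(\xi)-\varepsilon u,\qquad
-N+\tfrac d2\sigma(\xi)-\varepsilon(u-N).
\]
We have
\begin{align*}
|N+dt|&=d\,|(1-\theta)p_0(a)+\theta p_i(a)|\le d,\\
|N-\tfrac d2\sigma(\xi)|&=d\,\Big|(\theta-\tfrac12)\xi_i-\tfrac12\sum_{j\ne i}\xi_j\Big|
\le\tfrac d2\|\xi\|_1\le d.
\end{align*}
By (b), and since $\varepsilon\gamma=\eta d/2$, all four coordinates have absolute value at most
$(1+3\eta)d$.
\end{proof}

\begin{lemma}\label{q large:lemma}
In Example~\ref{upper:eg} we have $\dist_{\q}(A,B)\ge(2-O(\eta))d$.
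\end{lemma}

\begin{proof}
Let $V$ be as in (\ref{q:eq}), and let $\delta>\dist^V_{\rH}(\cE(A),\cE(B))$. We must bound
$\delta$ from below, so we may assume that $\delta\le2d$. The elements
\[
a_i=(0,2v_i,0)\quad(1\le i\le n),\qquad c=(0,0,\gamma)
\]
belong to $\cE(A)$. Choose $b_i=(t_i,\xi^i,u_i)$ and $c'=(t',\xi',u')$ in $\cE(B)$ within
$\delta$ of $a_i$ and $c$ in $V$. By (\ref{max:eq}), the maxima of corresponding linear
combinations differ by at most $\delta$ times the sum of the absolute values of the coefficients.
So do the minima.

Let $\bar a$ be the average of the $a_i$, and $\bar b=(\bar t,\bar\xi,\bar u)$ that of the $b_i$.
Then
\begin{equation}\label{abar:eq}
p_0(\bar a)=0,\qquad p_k(\bar a)=\eta\quad(1\le k\le n),\qquad p_\pm(\bar a)=2\eta.
\end{equation}
For $i\ne j$ we have
\[
\max a_i=\max(a_i+a_j)=\max(a_i\pm c)=2,\qquad\min a_i=\min(\bar a\pm c)=0.
\]

We first locate the $b_i$. Choose $q_i\in P$ with $q_i(b_i)=\max b_i\ge2-\delta$. From
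$\max(b_i+b_j)\le2+2\delta$ we get $q_j(b_i)\le3\delta$ for $j\ne i$. In particular the $q_i$ are
distinct. Fix $i$. As $n\ge6$, two of the $q_j$ with $j\ne i$ are of the form $p_k,p_l$ with
$1\le k<l\le n$. Then
\[
\xi^i_k,\ \xi^i_l\le3\delta-t_i,
\]
and $\|\xi^i\|_1\le2$ gives $t_i\le1+3\delta$. By (b), $q_i$ is neither $p_0$ nor $p_\pm$. Thus
$q_i=p_{\pi(i)}$, where $\pi$ is a permutation of $\{1,\dots,n\}$. Now
\[
2\ge\xi^i_{\pi(i)}-\xi^i_k-\xi^i_l\ge(2-\delta-t_i)+2(t_i-3\delta)=2+t_i-7\delta.
\]
Also $t_i\ge\min b_i\ge-\delta$. Consequently
\[
|t_i|\le7\delta,\qquad\xi^i_{\pi(i)}\ge2-8\delta,\qquad\|\xi^i-2v_{\pi(i)}\|_1\le16\delta.
\]
The third condition in (\ref{ball:eq}) gives $|u_i+d\xi^i_{\pi(i)}|\le32\gamma\delta$, so that
$u_i=-2d+O(\gamma d)$. On averaging over $i$ we obtain
\begin{equation}\label{bbar:eq}
\bar u=-2d+O(\gamma d),\qquad p(\bar b)=p(\bar a)+O(d)\quad(p\in P).
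\end{equation}

Next we locate $c'$. Evaluating $\max(b_i\pm c')\le2+2\delta$ at $p_{\pi(i)}$ gives
$|p_k(c')|\le3\delta$ for all $1\le k\le n$. Evaluating $\min(\bar b\pm c')\ge-2\delta$ at $p_0$
gives $|t'|\le9\delta$. Hence $|\xi'_k|\le12\delta$ for each $k$. Put $m=(p_++p_-)/2$. Since
$n\eta=2$,
\[
m(c')=t'+\eta\sigma(\xi')=O(d).
\]
It follows that $\|c'\|=|u'|+O(d)$, and therefore $|u'|=\gamma+O(d)$.

Finally put $\lambda=\bar u/u'$. Then $\lambda=O(\eta)$ and $\|\lambda c'\|=O(d)$. By
(\ref{abar:eq}) and (\ref{bbar:eq}), each of $\bar b\pm\lambda c'$ attains its maximum at $p_+$
or at $p_-$. Thus
\[
\max(\bar b+\lambda c')=m(\bar b)+\lambda m(c')+2|\bar u|,\qquad
\max(\bar b-\lambda c')=m(\bar b)-\lambda m(c'),
\]
and these two numbers differ by $4d+O(\eta d)$. On the other hand,
$\max(\bar a+\lambda c)=\max(\bar a-\lambda c)$. Hence
$4d-O(\eta d)\le2(1+|\lambda|)\delta$, which gives $\delta\ge(2-O(\eta))d$.
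\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
The inequalities follow from Proposition~\ref{upper:prop} and \cite[Proposition 4.8]{Li}. Letting
$\gamma\to0$ in Proposition~\ref{lower:prop} shows that $1/3$ and $1/2$ are optimal. Letting
$n\to\infty$ in Lemmas~\ref{oq small:lemma} and \ref{q large:lemma} shows that $2$ is optimal in
both places. Rescaling handles an arbitrary $R$.

Each space $C$ in our examples is an order-unit subspace of some $\R^m$, with $m=8$ in
Example~\ref{lower:eg}. For $0<\varepsilon<1$ the set
\[
(1-\varepsilon)\cE(C)+\varepsilon\{x\in\R^m:\|x\|\le r_C\}
\]
is the unit ball of a Lip-norm on all of $\R^m$. By (\ref{center:eq}) it contains $\cE(C)$, and
it lies within $\varepsilon r_C$ of $\cE(C)$. The resulting space $C_\varepsilon$ has radius
$r_C$, and $\dist_{\q}(C,C_\varepsilon)\le\varepsilon r_C$ by (\ref{q:eq}). By the triangle
inequalities and the left-hand inequalities of the theorem, $\dist_{\oq}$ and $\dist^R_{\oq}$ are
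continuous with respect to $\dist_{\q}$. Letting $\varepsilon\to0$ therefore proves the last
assertion.
\end{proof}

\section{Omitting the order-unit term}\label{unit:sec}

In this section we prove Theorem~\ref{unit:thm}.

\begin{proof}[Proof of Theorem~\ref{unit:thm}(i)]
On $\R^6$, with its usual order and unit, put
\[
\phi_\pm(x)=(2x_1-x_2-x_3)\pm(2x_4-x_5-x_6),\qquad L_\pm(x)=\max(\|x\|^\sim,|\phi_\pm(x)|).
\]
Let $A=(\R^6,L_+)$ and $B=(\R^6,L_-)$. Both radii are at most $1$, and the vector
$w=(1,1,1,-1,-1,-1)$ shows that they equal $1$. The balls $\cD_1(A)$ and $\cD_1(B)$ are the sets
\[
\{x:\|x\|\le1,\ |\phi_\pm(x)|\le1\}.
\]
Pointwise multiplication by $w$ is a linear isometry carrying the first onto the second. Hence
$\dist'_{\oq}(A,B)=\dist^{\prime1}_{\oq}(A,B)=0$.

A unital order automorphism of $\R^6$ permutes the coordinates. We have $L_+(1,0,0,1,0,0)=4$,
whereas $L_-\le3$ on every permutation of this vector. So $A$ and $B$ are not isometric.
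\end{proof}

\begin{remark}
This gives a negative answer to \cite[Question 4.13]{Li}, even though the two underlying
order-unit spaces coincide. It is thus a different phenomenon from the known failure of the
Banach--Stone theorem for general order-unit spaces (see Chan's example in \cite{ES}), which is
the subject of \cite[Question 4.14]{Li}.
\end{remark}

When $R$ exceeds the radii, the ball $\cD_R$ does determine the order-unit up to sign, and it does
so in a stable way.

\begin{lemma}\label{find unit:lemma}
Let $r_A,r_B\le r<R$, and let $V$ contain $A$ and $B$. Suppose that
$\dist^V_{\rH}(\cD_R(A),\cD_R(B))<d$, where $2d<R-r$ and $3d<R$. If $b_0\in\cD_R(B)$ and
$\|Re_A-b_0\|\le d$, then $b_0$ is within $3d$ of $Re_B$ or of $-Re_B$.
\end{lemma}

\begin{proof}
Changing the signs of $b_0$ and of the embedding of $B$ if necessary, we may assume that
$\max b_0=\|b_0\|\ge R-d$. Then $y=Re_B-b_0$ is positive, and $\|y\|=R-\min b_0\le2r+d$. Choose
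$\mu\in(0,1]$ with $\mu\|y\|=\min(\|y\|,R)$. Then $\mu y\in\cD_R(B)$, so some $a\in\cD_R(A)$ is
within $d$ of $\mu y$. Since $\max_\pm\|Re_A\pm a\|=R+\|a\|$, we get
\[
\max_\pm\|b_0\pm\mu y\|\ge R+\mu\|y\|-3d.
\]
But $b_0\pm\mu y=Re_B-(1\mp\mu)y$ takes its values in $[R-(1+\mu)\|y\|,\,R]$. Hence either
$\mu\|y\|\le3d$ or $\|y\|\ge2R-3d$. The second alternative is impossible, since $2R-3d>2r+d$. As
$3d<R$, the first gives $\|y\|\le3d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unit:thm}(ii)]
The left-hand inequality holds because
$\dist^{\prime R}_{\oq}\le\dist^R_{\oq}\le2\,\dist_{\q}$. Let $r_A,r_B\le r$, and put
$d_0=\min(r/2,\,2(R-r)/5)$. If $\dist^{\prime R}_{\oq}(A,B)\ge d_0$, the right-hand inequality
follows from (\ref{trivial:eq}). It remains to show that $\dist_{\q}(A,B)\le2d$ whenever $V$
contains $A$ and $B$ and
\[
\dist^V_{\rH}(\cD_R(A),\cD_R(B))<d<d_0.
\]
Note that $R=r+(R-r)>4d$, and that Lemma~\ref{find unit:lemma} applies.

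Choose $b_0\in\cD_R(B)$ within $d$ of $Re_A$. After a change of signs as above, we may assume that
$\|b_0-Re_B\|\le3d$. Then $\|Re_A-Re_B\|\le4d$. Choose $a_0\in\cD_R(A)$ within $d$ of $Re_B$, so
that $\|a_0-Re_A\|\le5d$. If $a_0$ were within $3d$ of $-Re_A$, we would have $2R\le8d$. So the
lemma, with $A$ and $B$ interchanged, gives $\|a_0-Re_A\|\le3d$.

Put
\[
Y=\{(a,b)\in\cD_{r+d}(A)\times\cD_{r+d}(B):\|a-b\|\le d\}.
\]
This set is convex and symmetric, and its projections contain $\cD_r(A)$ and $\cD_r(B)$. Let
$(a,b)\in Y$. We have $\max(b+b_0)\le\max b+R$, and since $5d\le2(R-r)$,
\[
-\min(b+b_0)\le(r+d)-(R-3d)\le R-r-d\le\max b+R.
\]
Thus $\|b+b_0\|\le\max b+R$, and
\[
\max a+R\le\|a+Re_A\|\le\|b+b_0\|+2d\le\max b+R+2d.
\]
Using $a_0$ in the same way gives $\max b\le\max a+2d$. By (\ref{center:eq}) and
Lemma~\ref{corr:lemma}, $\dist_{\q}(A,B)\le2d$.

For the last assertion take the spaces $A,B$ of part (i), and put $c=\dist_{\q}(A,B)>0$. Let $R>1$.
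Any $x$ in $\cD_R(A)$ or $\cD_R(B)$ is within $R-1$ of $x/R$, which lies in the corresponding ball
$\cD_1$. So multiplication by $w$ shows that $\dist^{\prime R}_{\oq}(A,B)\le R-1$. After rescaling,
we see that any valid upper constant on $\CQM^r$ is at least $cr/(R-r)$.
\end{proof}

\end{document}
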